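\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}

\title{The Infinite Chain of Matrices,\\ the String Equation and McMillan Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinite chain of matrices describes a string whose target space is a discrete line. Matytsin and Zaugg reduced its planar limit to a functional equation, which has not been solved even for a cubic or quartic potential. We express the planar free energy through the Birkhoff normal form of an area-preserving map, and use this to classify the solvable chains. Let the potential $U$ have a rational derivative and a transcendental mass $m=U''(0)$. We show that the planar free energy satisfies an algebraic differential equation if and only if $U'(y)=(my-\beta y^2)/(1+\beta y+\alpha y^2)$, and that it is then given by elliptic integrals. In particular, for such a mass no non-Gaussian polynomial potential is solvable in this sense.
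\end{abstract}

\section{Introduction}

Br\'ezin, Itzykson, Parisi and Zuber showed in~\cite{BIPZ} that the quantum mechanics of a Hermitian matrix reduces to free fermions. For a quartic potential this gives the planar free energy in terms of elliptic integrals. In 1990 Gross and Klebanov~\cite{GK} and Parisi~\cite{Pa} replaced the time line by~$\Z$. The result is the infinite chain of matrices, with action
\begin{gather}\label{action}
\sum_{n\in\Z}\tr\big(U(M_n)-M_nM_{n+1}\big).
\end{gather}
Its planar free energy counts planar maps with integer heights on the vertices.

Every finite chain with rational $U'$ has an algebraic spectral curve, see~\cite{EP}. For the infinite chain no such solution has been found. Matytsin and Zaugg~\cite{MZ} derived a functional equation for the density of eigenvalues and solved it for one special potential. They left the question of an exact solution for other potentials open. More recently Bousquet-M\'elou and Elvey Price~\cite{BE1,BE2} solved several models of planar maps with heights. Their series are differentially algebraic, i.e., they satisfy a non-trivial polynomial differential equation. We take this property as the definition of solvability. It holds for algebraic functions, for solutions of linear differential equations with rational coefficients and for elliptic and modular functions, and it is preserved by composition, inversion and integration.

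In this paper we determine which chains~\eqref{action} are solvable. We expand around a constant critical point, which we put at $0$, and we consider the map
\begin{gather}\label{T}
T(x,y)=\big(y,\,U'(y)-x\big).
\end{gather}
There are three results. (1)~For every potential, the second derivative of the planar free energy is, up to a constant, the logarithm of the multiplier in the Birkhoff normal form of $T$ (Theorem~\ref{TNF}). (2)~If
\begin{gather}\label{McM}
U'(y)=\frac{my-\beta y^2}{1+\beta y+\alpha y^2},
\end{gather}
then the free energy is given by elliptic integrals and is differentially algebraic (Theorem~\ref{Tell}). (3)~If $U'$ is any other rational function, and the mass $m=U''(0)$ is a transcendental number, then the free energy satisfies no algebraic differential equation (Theorem~\ref{Tmain}). No condition is put on the other coefficients of~$U$. Thus the cubic and quartic chains of~\cite{GK,MZ} are unsolvable, apart from at most countably many values of the lattice spacing. We do not decide what happens in~(3) when $m$ is algebraic.

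The proof of (3) uses the poles of the coefficients of the free energy as functions of $q$, where $m=q+q^{-1}$. Poles at roots of unity were proposed as a sign of unsolvability by Guttmann and Enting~\cite{GE}. Rechnitzer~\cite{R} used them to exclude linear differential equations for self-avoiding polygons, and Luo and Tian~\cite{LT} recently gave a different arithmetic argument for the Ising model in a field. For the chain, the single Feynman graphs have such poles whether or not the model is solvable, so the problem is to control their cancellation. We show that cancellation at one root of unity of sufficiently large order already forces $T$ to have a curve of periodic points. This is an algebraic version of Poincar\'e's argument on resonant tori~\cite{Po}. A count of poles on that curve then leads to~\eqref{McM}.

\section{The infinite chain of matrices}

\subsection{The planar free energy}

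We write
\begin{gather*}
U(y)=\frac m2y^2-W(y),\qquad W(y)=\sum_{k\ge3}\frac{g_k}{k}y^k,\qquad f=U',\\
m=q+q^{-1},\qquad 0<|q|<1,\qquad c=\frac{q}{1-q^2},
\end{gather*}
where the $g_k$ are complex numbers. The inverse of the quadratic part of~\eqref{action} is the matrix $\big(c\,q^{|i-j|}\big)_{i,j\in\Z}$. Hence a connected ribbon graph $\Gamma$, all of whose vertices have degree at least~$3$, has the weight
\begin{gather*}
w(\Gamma)=\frac1{|\Aut\Gamma|}\prod_v g_{\deg v}\sum_{\sigma}\ \prod_{\text{edges }vv'}c\,q^{|\sigma(v)-\sigma(v')|}.
\end{gather*}
Here $\sigma$ runs over the integer-valued functions on the vertices, modulo constants. The sum converges and is holomorphic in $q$. Let $\phi(\Gamma)$ be the number of faces. The \emph{planar free energy} is the formal series
\begin{gather}\label{F}
F(t)=\sum_{\Gamma\text{ planar}}w(\Gamma)\,t^{\phi(\Gamma)}=\sum_{k\ge3}F_kt^k.
\end{gather}
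By Euler's formula each $F_k$ is a finite sum. For example
\begin{gather}\label{F3}
F_3=\frac{g_4c^2}{2}+g_3^2c^3\left(\frac16\,\frac{1+q^3}{1-q^3}+\frac12\,\frac{1+q}{1-q}\right).
\end{gather}

\subsection{A fermionic description}

We recall the reduction to fermions, cf.~\cite{BIPZ,GK}, in a purely algebraic form. Assume for the moment that $0<q<1$ and $\hbar>0$, and replace $g_k$ by $s^{k-2}g_k$, where $s$ is a formal variable. Let $(M_n)_{n\in\Z}$ be the Gaussian sequence of Hermitian $N\times N$ matrices with covariance
\begin{gather*}
\big\langle (M_i)_{ab}(M_j)_{a'b'}\big\rangle=\hbar c\,q^{|i-j|}\delta_{ab'}\delta_{ba'},
\end{gather*}
and put $Z_\ell=\big\langle\exp\big(\hbar^{-1}\sum_{n=1}^\ell\tr W(M_n)\big)\big\rangle$. Wick's formula gives, coefficientwise in $s$,
\begin{gather}\label{Wick}
\lim_{\ell\to\infty}\frac1\ell\log Z_\ell=\sum_\Gamma w(\Gamma)\,\hbar^{2\operatorname{genus}(\Gamma)-2}\,t^{\phi(\Gamma)},\qquad t=\hbar N.
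\end{gather}

The sequence $(M_n)$ is a stationary Markov chain. By Mehler's formula its transition operator acts on polynomials as $q^{\mathcal N}$, where $\mathcal N$ is the Euler operator minus $\hbar c$ times the Laplacian. Thus
\begin{gather*}
Z_\ell=\big\langle\mathcal T^\ell1\big\rangle,\qquad \mathcal T=q^{\mathcal N}e^{\tr W(M)/\hbar}.
\end{gather*}
Multiplication by the Vandermonde determinant of the eigenvalues $x_1,\dots,x_N$ identifies the conjugation invariant polynomials with $\bigwedge^N\C[x]$. It turns the Laplacian into $\sum\partial_{x_i}^2$ and shifts the Euler operator by $N(N-1)/2$. Therefore
\begin{gather}\label{wedge}
\mathcal T=q^{-N(N-1)/2}\,{\textstyle\bigwedge^N}\mathsf T,\qquad \mathsf T=q^{\mathsf n}e^{W(x)/\hbar},\qquad \mathsf n=x\partial_x-\hbar c\,\partial_x^2 .
\end{gather}
The operator $\mathsf n$ has simple eigenvalues $0,1,2,\dots$, and its eigenvectors are Hermite polynomials.

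\subsection{The string equation and the normal form}\label{SNF}

Put $X_n=\mathsf T^nx\mathsf T^{-n}$. The operators
\begin{gather*}
\hat\xi=(1-q^2)x-q\hbar\partial_x,\qquad\hat\eta=\hbar\partial_x
\end{gather*}
satisfy $[\mathsf n,\hat\xi]=\hat\xi$, $[\mathsf n,\hat\eta]=-\hat\eta$ and $\hat\xi\hat\eta=(1-q^2)\hbar\mathsf n$. From this one finds $X_1=qx+\hbar\partial_x$ and $X_{-1}=q^{-1}x-\hbar\partial_x-W'(x)$. So we have the equation of motion and the string equation, cf.~\cite{D},
\begin{gather}\label{string}
X_{n+1}+X_{n-1}=f(X_n),\qquad [X_{n+1},X_n]=\hbar .
\end{gather}
Modulo $\hbar$, conjugation by $\mathsf T$ is thus the pull-back by the map~\eqref{T}, with $(x,y)=(X_0,X_1)$. The symbols of $\hat\xi$ and $\hat\eta$ are
\begin{gather*}
\xi=x-qy,\qquad \eta=y-qx .
\end{gather*}
In these coordinates the linear part of $T$ is $(\xi,\eta)\mapsto(q\xi,q^{-1}\eta)$.

We use the following classical fact~\cite{Bi}, valid over any field of characteristic zero. If $q$ is not a root of unity, there is a formal area-preserving change of coordinates, tangent to the identity, which brings $T$ to the form
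\begin{gather}\label{BNF}
(\xi,\eta)\mapsto\big(\Lambda(\xi\eta)\,\xi,\ \Lambda(\xi\eta)^{-1}\eta\big),\qquad \Lambda(J)=q+\Lambda_1J+\Lambda_2J^2+\cdots,
\end{gather}
and the series $\Lambda$ is unique. The change of coordinates is a product of the Hamiltonian flows of homogeneous polynomials $\chi_3,\chi_4,\dots$. The polynomial $\chi_d$ has degree $d$. It is unique if we require that it contains no power of $\xi\eta$, and to find it one divides only by $q^l-1$ with $0<|l|\le d$. In particular $\Lambda_k$ is a polynomial in the $g_i$ with coefficients in $\Q(q)$.

The same procedure applies to $\mathsf T$; this is a formal case of the quantum normal form, see, e.g.,~\cite{IS}. Give $\hat\xi$ and $\hat\eta$ degree $1$ and $\hbar$ degree $2$, and let $\mathcal W_d$ be the part of degree $d$ of the algebra which they generate. Then
\begin{gather*}
\mathfrak g=\prod_{d\ge1}s^d\hbar^{-1}\mathcal W_{d+2}
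\end{gather*}
is a pronilpotent Lie algebra which contains $W(x)/\hbar$. Conjugation by $q^{\mathsf n}$ multiplies $\hat\xi^i\hat\eta^j\hbar^l$ by $q^{i-j}$. Hence, conjugating $\mathsf T$ by elements of $\exp\mathfrak g$, we can remove the monomials with $i\ne j$ from the exponent, order by order in $s$. We obtain $\chi\in\mathfrak g$ such that
\begin{gather}\label{QNF}
e^{\chi}\,\mathsf T\,e^{-\chi}=q^{\mathsf n}\exp\big(\hbar^{-1}B(\hbar\mathsf n,\hbar)\big),
\end{gather}
where $B$ is a series in $s$ with polynomial coefficients. Modulo $\hbar$, and for $s=1$, conjugation by $e^\chi$ is a formal area-preserving map tangent to the identity. Conjugation by the right-hand side of~\eqref{QNF} sends $\hat\xi$ to
\begin{gather*}
q\,\hat\xi\exp\big(\hbar^{-1}(B(\hbar\mathsf n+\hbar,\hbar)-B(\hbar\mathsf n,\hbar))\big).
\end{gather*}
The uniqueness of $\Lambda$ now gives
\begin{gather}\label{BL}
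\Lambda\big((1-q^2)t\big)=q\,e^{\partial_tB(t,0)}.
\end{gather}

On the other hand, \eqref{QNF} diagonalizes the operator~\eqref{wedge}. Its eigenvalues are indexed by the partitions $\lambda$ with at most $N$ parts. They have the form $q^{|\lambda|}\mu_\lambda$, where $\mu_\lambda=1+O(s)$ and
\begin{gather*}
\log\mu_\varnothing=\hbar^{-1}\sum_{k=0}^{N-1}B(\hbar k,\hbar).
\end{gather*}
Thus $Z_\ell=\sum_\lambda c_\lambda\,q^{\ell|\lambda|}\mu_\lambda^\ell$, where $c_\varnothing=1+O(s)$ and the sum is finite modulo each power of $s$. Each coefficient of $(\mu_\lambda/\mu_\varnothing)^\ell$ is a polynomial in $\ell$. So $Z_\ell\mu_\varnothing^{-\ell}$ tends to $c_\varnothing$, and the limit~\eqref{Wick} equals $\log\mu_\varnothing$. After multiplication by $\hbar^2$ this is, at each order in $s$, an identity of polynomials in $t$ and $\hbar$. At $\hbar=0$ it reads $F(t)=\int_0^tB(\tau,0)\,d\tau$. We combine this with~\eqref{BL}. Since all coefficients are holomorphic for $0<|q|<1$, we have proved the following.

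\begin{Theorem}\label{TNF}
For every potential, the planar free energy of the infinite chain is determined by the normal form~\eqref{BNF} of $T$:
\begin{gather*}
F''(t)=\log\frac{\Lambda\big((1-q^2)t\big)}{q}.
\end{gather*}
\end{Theorem}

\section{The McMillan potentials}

\subsection{A solution in elliptic integrals}

From now on $f$ is a rational function. We call $f$ a \emph{McMillan function}, after~\cite{Mc}, if there are constants, not all zero, such that
\begin{gather}\label{McMgen}
(\alpha y^2+\beta y+\gamma)f(y)+\beta y^2+\mu y+\nu=0 .
\end{gather}
Consider the symmetric biquadratic polynomial
\begin{gather*}
K(x,y)=\alpha x^2y^2+\beta xy(x+y)+\gamma(x^2+y^2)+\mu xy+\nu(x+y).
\end{gather*}
Then $K\circ T-K$ is $f(y)-2x$ times the left-hand side of~\eqref{McMgen}. So $f$ is a McMillan function exactly when $T$ preserves a non-constant symmetric biquadratic polynomial. This property does not change if we translate $x$ and $y$ by the same constant.

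Suppose that $f(0)=0$ and $f'(0)=m$. Then $\nu=0$ and $\mu=-\gamma m$, and $\gamma=0$ is possible only for $m=0$ or $m=-1$. As $0<|q|<1$, we may take $\gamma=1$, and \eqref{McMgen} becomes~\eqref{McM}.

In this case the quadratic part of $K$ is $-\xi\eta/q$. By the holomorphic Morse lemma with a volume form~\cite{V}, there is a holomorphic area-preserving change of coordinates, tangent to the identity, after which $K$ is a function of $\xi\eta$. Then $T$ preserves $\xi\eta$, so it multiplies $\xi$ by a unit $\Lambda$ and $\eta$ by $\Lambda^{-1}$. Since $T$ preserves area, $\Lambda$ depends only on $\xi\eta$. Thus $T$ has the form~\eqref{BNF}.

Put $t=\xi\eta/(1-q^2)$. On the curve $K=E$ this takes a value $t(E)=-cE+O(E^2)$. On the same curve the function $\omega=\partial K/\partial x$ satisfies
\begin{gather}\label{quartic}
\omega^2=(my-\beta y^2)^2-4(1+\beta y+\alpha y^2)(y^2-E).
\end{gather}
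From $dK\wedge dy/\omega=dx\wedge dy=-dt\wedge d\xi/\xi$ we get
\begin{gather}\label{time}
\frac{dy}{\omega}=-t'(E)\,\frac{d\xi}{\xi}\qquad\text{on }K=E .
\end{gather}
Fix a small $y_0\neq0$ and let $E$ be small compared with $y_0^2$. We work near the axis $\eta=0$, where $\omega$ is close to $y/c$. Let $y_1(E)$ be the root of $K(y_0,y_1)=E$ near $qy_0$. The map $T$ takes the point with $y=y_0$ to the point with $y=y_1(E)$. Define
\begin{gather*}
A(E)=\frac1{2\pi i}\oint_{|y|=|y_0|}\frac{dy}{\omega},\qquad C(E)=\int_{y_0}^{y_1(E)}\frac{dy}{\omega}.
\end{gather*}
By~\eqref{time}, $A=-t'$ and $C=A\log\Lambda$, where the branch of the logarithm depends on the path.

The curve~\eqref{quartic} has a Picard--Fuchs operator. This is a non-zero linear differential operator in $E$, with rational coefficients, which takes $dy/\omega$ to an exact form. It annihilates $A$ and takes $C$ to an algebraic function. Hence $A$ and $C$ are differentially algebraic. This class is closed under the field operations, integration, composition and inversion (see, e.g., \cite[Section~8]{BE2}). With Theorem~\ref{TNF} we arrive at

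\begin{Theorem}\label{Tell}
If $U'$ is given by~\eqref{McM}, then
\begin{gather*}
t=-\int_0^EA(E')\,dE',\qquad F''(t)=\frac{C(E)}{A(E)}-\frac{C(0)}{A(0)} .
\end{gather*}
In particular $F$ is differentially algebraic, for all $\alpha$, $\beta$ and all $0<|q|<1$.
\end{Theorem}

\subsection{Curves of periodic points}

We next characterize the McMillan functions by their periodic points. The first step of the proof is an algebraic form of the degree estimate of~\cite{AHH}. A related classification, which starts from an ansatz for a first integral, is due to Suris~\cite{Su}.

\begin{Proposition}\label{Pper}
Let $f$ be a rational function over an algebraically closed field of characteristic zero, with $f(0)=0$ and $f'(0)\ne0$. Suppose that for some $n$ the system
\begin{gather}\label{cyc}
y_{i+1}+y_{i-1}=f(y_i),\qquad i\in\Z/n\Z,
\end{gather}
has infinitely many solutions in which no $y_i$ is a pole of $f$. Then $f$ is a McMillan function.
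\end{Proposition}

\begin{proof}
The variety of solutions contains a curve. So we may regard the $y_i$ as rational functions on a smooth projective curve, not all constant. Let $D_i$ be the polar divisor of $y_i$. The polar divisor of $f(y_i)$ has degree $\deg f\cdot\deg D_i$, and by~\eqref{cyc} it is at most $\max(D_{i-1},D_{i+1})$. Summing over $i$, we find $\deg f\le2$.

If $\deg f=1$, then $f$ is affine, or it becomes $b+e/y$ after a translation. An affine function satisfies~\eqref{McMgen} with $\alpha=\beta=0$. The function $b+e/y$ satisfies it with $(\alpha,\beta,\gamma)=(1,-b,0)$.

Let $\deg f=2$. Then all the inequalities are equalities. Thus $D_{i-1}$ and $D_{i+1}$ are disjoint, and their sum is the polar divisor of $f(y_i)$. In other words:
\begin{itemize}
\item[$(*)$] At each point $P$, at most one of $y_{i-1}$, $y_{i+1}$ has a pole. One of them does if and only if $y_i(P)\in\mathbb P^1$ is a pole of $f$.
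\end{itemize}
The function $f$ is not a polynomial, as one sees by taking a pole of maximal order among all the $y_i$. Two cases remain.

Suppose that $f(\infty)=b$ is finite. Let $p_1$, $p_2$ be the poles of $f$, which may coincide. Take a non-constant $y_i$ and a point $P$ with $y_i(P)=p_1$. By $(*)$ a neighbour, say $y_{i+1}$, has a pole at $P$. Then $y_{i+2}(P)=b-p_1$ by~\eqref{cyc}, and this is a pole of $f$ by $(*)$. The same holds for $p_2$. So the involution $p\mapsto b-p$, which has only one fixed point, preserves $\{p_1,p_2\}$. Therefore $p_1+p_2=b$, and~\eqref{McMgen} holds with $(\alpha,\beta,\gamma)=(1,-b,p_1p_2)$.

Otherwise $f=ay+b+e/y$ with $ae\ne0$, after a translation. Let $P$ be a pole of some $y_i$. By $(*)$ exactly one neighbour, say $y_{i+1}$, has a pole at $P$. Again by $(*)$, the values of $y_{i-1}$ and $y_{i+2}$ at $P$ are finite poles of $f$, so they are zero. Now~\eqref{cyc} shows that $y_{i+1}-ay_i$ and $y_i-ay_{i+1}$ are both regular at $P$, with value $b$. This forces $a^2=1$ and $(1+a)b=0$. If $a=-1$, then~\eqref{McMgen} holds with $(\alpha,\beta,\gamma)=(0,1,0)$. If $a=1$, then $f=y+e/y$, and $f'$ vanishes at both solutions of $f(y)=2y$. One of these is the translated origin, contrary to the hypothesis.
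\end{proof}

\section{The poles at roots of unity}

\subsection{An identity for averages}

Put $J=\xi\eta$. For a series $G$ in $\xi$ and $\eta$, let $[G]$ be the sum of its monomials which are powers of $J$. We write
\begin{gather*}
\{G,H\}=G_\xi H_\eta-G_\eta H_\xi,\qquad V_HG=\{G,H\},\qquad \mathsf dG=\{G,J\}=\xi G_\xi-\eta G_\eta .
\end{gather*}
In the coordinates $(\log\xi,J)$ we have $\{\chi,G\}=\mathsf d\chi\,\partial_JG-\partial_J\chi\,\mathsf dG$. As $[\mathsf dG]=0$ for all $G$, it follows that
\begin{gather}\label{avg}
\big[\{\chi,G\}\big]=\partial_J[G\,\mathsf d\chi].
\end{gather}
Let $h$ be a series in $J$ with $h(0)=0$ and $h'(0)\neq0$, over a field of characteristic zero. We say that $H$ has \emph{normal form} $h$ if $H$ is obtained from $h(J)$ by a formal area-preserving change of coordinates tangent to the identity. Such a change is $\exp V_\chi$ for some $\chi$ of order at least $3$. The next identity is the Lagrange expansion of the invariance of the action integral.

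\begin{Proposition}\label{PL}
Let $H$ have normal form $h$, and put $\mathcal D=\partial_J\circ\frac1{h'}$. Then
\begin{gather}\label{L}
\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\mathcal D^{k-1}\big[(H-h)^k\big]=0 .
\end{gather}
\end{Proposition}

\begin{proof}
The series $H-h$ has order at least $3$ in $\xi$, $\eta$, so the sum converges in the $J$-adic topology. Replace $H$ by $\exp(-\tau V_\chi)h$ and put $G=H-h$. The coefficients of the sum are polynomials in $\tau$ which vanish at $\tau=0$. We have $\partial_\tau G=h'\,\mathsf d\chi+\{\chi,G\}$. Let $b_k=[G^k\mathsf d\chi]/k!$. By~\eqref{avg}, the derivative of the sum with respect to $\tau$ is
\begin{gather*}
\sum_{k\ge0}(-1)^k\mathcal D^k\big(h'b_k+\partial_Jb_{k+1}\big).
\end{gather*}
Here $b_0=0$, and $\mathcal D^k(h'b_k)=\mathcal D^{k-1}\partial_Jb_k$ for $k\ge1$. So the terms cancel in pairs.
\end{proof}

We also need a theorem of Duistermaat and van der Kallen~\cite{DK}. It says that if $v\in\C[z,z^{-1}]$ contains both positive and negative powers of $z$, then $v^k$ has a non-zero constant term for some $k\ge1$.

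Call $P\in\C[\xi,\eta]$ \emph{symmetric} if $P(\eta,\xi)=P(\xi,\eta)$. Let $J_0\ne0$ and $v(z)=P(z,J_0/z)$. The constant term of $v^k$ is $[P^k](J_0)$. If $P$ is symmetric, then $v(J_0/z)=v(z)$, so either $v$ is constant or it contains powers of both signs. Hence, for symmetric $P$,
\begin{gather}\label{DK}
[P^k](J_0)=0\ \text{ for all }k\ge1\qquad\Longrightarrow\qquad J-J_0\ \text{ divides }P .
\end{gather}

\subsection{The resonant places}\label{Splaces}

In the rest of this section we assume that $q$ is transcendental and that $f$ is not a McMillan function. Write $f=f_1/f_2$, with polynomials $f_1$, $f_2$ and $f_2(0)=1$. Let $L$ be the field generated by $q$ and their coefficients. It contains all $\Lambda_k$ and $F_k$.

Choose a subfield $L_0$ such that $q$ is transcendental over $L_0$ and $L$ is finite over $L_0(q)$. For instance, one can complete $q$ to a transcendence basis of $L$ and take the field generated by the other elements. Then $L$ is a function field in one variable over $L_0$. We consider its places and their degrees over $L_0$.

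A place is \emph{resonant of order $n$} if the value of $q$ there is a primitive $n$-th root of unity. For each $n$ there are finitely many such places, and at least one. Since $L_0$ is finitely generated, the algebraic numbers in $L_0$ form a number field. So the degree of a resonant place tends to infinity with its order.

Let $j\ge1$ be the least index with $\Lambda_j\ne0$, and put $j=\infty$ if $\Lambda$ is constant. We call a resonant place $\pp$ of order $n$ \emph{good} if:
\begin{itemize}
\item[(a)] the coefficients of $f_1$ and $f_2$ are regular at $\pp$, and the reduction $\bar f$ is not a McMillan function;
\item[(b)] $n>4$, and $q^n-1$ has a simple zero at $\pp$;
\item[(c)] if $j<\infty$, then $n>2j+2$ and $\Lambda_j$ is a unit at $\pp$.
\end{itemize}
All but finitely many resonant places are good. For (a), note that~\eqref{McMgen} is a linear relation between the five polynomials $y^2f_1$, $yf_1+y^2f_2$, $f_1$, $yf_2$ and $f_2$. So some $5\times5$ minor of their coefficients is a non-zero element of $L$. For (b), note that $L/L_0(q)$ is ramified at only finitely many places.

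Fix a good place $\pp$. By (b), $\delta=\log\big(1+(q^n-1)\big)$ is a uniformizer of the completion of $L$ at $\pp$. We embed the residue field in $\C$. Then $L$ is a subfield of $\C((\delta))$, and $T$ is a formal map with coefficients in $\C[[\delta]]$.

The exchange of $x$ and $y$ exchanges $\xi$ and $\eta$, and conjugates $T$ to $T^{-1}$. It reverses the area form and preserves the class of maps~\eqref{BNF}. By uniqueness and induction, the polynomials $\chi_d$ of Section~\ref{SNF} therefore change sign under the exchange, so their flows commute with it. If $j<\infty$, we now make the change of coordinates given by $\chi_3,\dots,\chi_{2j+2}$. By (c) it has coefficients in $\C[[\delta]]$. After it, $T$ agrees with~\eqref{BNF} up to degree $2j+1$.

The linear part of $T^n$ is the identity modulo $\delta$. Hence, on each space of jets, the pull-back by $T^n$ is unipotent modulo $\delta$, and its logarithm converges $\delta$-adically. This logarithm is a derivation which preserves the area form. So the pull-back by $T^n$ is $\exp V_H$, where
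\begin{gather*}
H=\delta J+(\text{terms of degree}\ge3)\in\C[[\delta,\xi,\eta]] .
\end{gather*}
The exchange reverses both $V_H$ and the area form, so $H$ is symmetric. The logarithm commutes with conjugation. Therefore, over $\C((\delta))$, the series $H$ has the normal form $h$ given by
\begin{gather}\label{h}
h'(J)=\delta+n\log\frac{\Lambda(J)}{q}.
\end{gather}
If $j<\infty$, then $H-h$ has order at least $2j+3$ in $\xi$, $\eta$.

\subsection{A consequence of regularity}

We can now prove that the poles do not cancel.

\begin{Proposition}\label{Ppole}
At every good place, some coefficient $F_k$ has a pole.
\end{Proposition}

\begin{proof}
Suppose that all $F_k$ are regular at $\pp$. Since $q$ and $1-q^2$ are units, Theorem~\ref{TNF} and~\eqref{h} give $h\in\C[[\delta,J]]$.

\emph{The case $j=\infty$.} Here $h=\delta J$. Write $H-h=G=\sum_{d\ge3}G_d$, with $G_d$ homogeneous of degree $d$. The identity~\eqref{L} becomes
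\begin{gather}\label{L0}
\sum_{i\ge1}\frac{(-1)^{i-1}}{i!}\,\partial_J^{\,i-1}\big[(G/\delta)^i\big]=0 .
\end{gather}
A product $G_{d_1}\cdots G_{d_i}$ contributes in degree $2+\sum_l(d_l-2)$.

Assume that $G$ is not divisible by $\delta$. Let $d$ be the least degree in which the reduction $P=G_d\bmod\delta$ is non-zero. A term of~\eqref{L0} with a pole of order at least $k$ has at least $k$ factors of degree at least $d$. In degree $2+k(d-2)$ the only such term is the one coming from $G_d^k$. So $\partial_J^{k-1}[P^k]=0$. As $[P^k]$ is homogeneous of degree $kd\ge3k$ in $\xi$, $\eta$, this gives $[P^k]=0$ for all $k\ge1$. By~\eqref{DK}, $P$ is divisible by $J-J_0$ for every $J_0\ne0$, which is absurd.

Hence $H\equiv0$ modulo $\delta$, and the reduction of $T^n$ is the identity. By (b), $\bar f'(0)\ne0$. So Proposition~\ref{Pper} shows that $\bar f$ is a McMillan function, contrary to (a).

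\emph{The case $j<\infty$.} Now $h'=\delta+b(\delta)J^j+O(J^{j+1})$, where $b$ is a unit by (c). The equation $\delta=-b(\delta)u^{2j}$ defines $\delta$ as a power series in a new variable $u$. Put
\begin{gather*}
\mathsf H(\xi,\eta)=\frac{H(u\xi,u\eta)}{u^2\delta},\qquad \mathsf h(J)=\frac{h(u^2J)}{u^2\delta}.
\end{gather*}
A term of degree $d\ge2j+3$ of $H$ or $h$ becomes divisible by $u^{d-2j-2}$. Thus
\begin{gather}\label{props}
\mathsf H\in\C[\xi,\eta][[u]],\qquad \mathsf h\in\C[J][[u]],\qquad \mathsf H\equiv\mathsf h\ \text{ and }\ \mathsf h'\equiv1-J^j\pmod u .
\end{gather}
Moreover $\mathsf H$ is symmetric and has normal form $\mathsf h$. We will bring $\mathsf H$ to its normal form inside the ring $\C[\xi,\eta][[u]]$.

Suppose that $\mathsf H-\mathsf h=u^lP+O(u^{l+1})$ with $l\ge1$. Then $P$ is a symmetric polynomial of order at least $3$. Apply~\eqref{L} to $\mathsf H$ and $\mathsf h$. Its $i$-th term is divisible by $u^{li}$, and its coefficients with respect to $u$ are rational functions of $J$. So~\eqref{L} is an identity in $\C(J)[[u]]$. The coefficient of $u^l$ gives $[P]=0$.

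Let $J_0^j=1$. This is a simple root of $1-J^j$, so $\mathsf h'$ has a root $J_1=J_0+O(u)$ in $\C[[u]]$. Substitute $J=J_1+z$; by Taylor's formula this identifies $\C(J)[[u]]$ with $\C(z)[[u]]$. Let $\mathcal O\subset\C(z)$ be the local ring at $z=0$. Then $\mathsf h'$ is $z$ times a unit of $\mathcal O[[u]]$, and the $i$-th term of~\eqref{L} lies in
\begin{gather*}
u^{li}z^{2-2i}\,\mathcal O[[u]] .
\end{gather*}
Consider the coefficient of $u^{lk}z^{2-2k}$. The terms with $i>k$ are divisible by a higher power of $u$, and those with $i<k$ have a pole of lower order. So only the $k$-th term contributes. Modulo $u$, the operator $\mathcal D$ takes $z^{-2i}$ to a non-zero multiple of $z^{-2i-2}$, plus less singular terms. The contribution is therefore a non-zero multiple of $[P^k](J_0)$. Thus $[P^k](J_0)=0$ for all $k\ge1$.

This holds for each of the $j$ roots $J_0$. By~\eqref{DK}, $P=(1-J^j)P_1$, where $P_1$ is a symmetric polynomial of order at least $3$ with $[P_1]=0$. Hence $P_1=\mathsf d\chi$, with an antisymmetric polynomial $\chi$ of order at least $3$. Then
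\begin{gather*}
\exp(u^lV_\chi)\,\mathsf H\equiv\mathsf h+u^l\big(P-(1-J^j)\,\mathsf d\chi\big)\equiv\mathsf h\pmod{u^{l+1}} .
\end{gather*}
The new series again satisfies~\eqref{props}, is symmetric and has normal form $\mathsf h$. So we can repeat the step. The changes of coordinates converge $u$-adically to a map $\Phi$ with components in $\C[\xi,\eta][[u]]$. It is the identity modulo $u$, and $\mathsf H\circ\Phi=\mathsf h(\xi\eta)$.

For $a\in\C^*$ the point $(a,J_1/a)$ is a critical point of $\mathsf h(\xi\eta)$. Hence $u\,\Phi(a,J_1/a)$ is a critical point of $H$, with coordinates in $u\C[[u]]$. These points are distinct, and they are fixed by $T^n$, because $V_H$ vanishes there. All our power series converge at such points, and the Taylor series of $f$ converges to the value of $f$. So~\eqref{cyc} has infinitely many solutions in $\C((u))$. By Proposition~\ref{Pper}, $f$ satisfies a relation~\eqref{McMgen} over an extension of $L$. The relation is linear, so it can be taken over $L$. This contradicts our assumption.
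\end{proof}

\section{Differential equations for the free energy}

We keep the assumptions and the notation of Section~\ref{Splaces}. Let $\partial$ be the derivation of $L$ over $L_0$ which extends $d/dq$, and put $\theta=t\partial_t$. We will show that the series
\begin{gather}\label{jets}
\partial^a\theta^bF,\qquad a,b\ge0,
\end{gather}
are algebraically independent over $L(t)$. For this we use the recursion for the coefficients of a solution which goes back to Hurwitz~\cite{Hu}.

Suppose that $R(F)=0$, where $R$ is a non-zero polynomial over $L[t]$ in variables $Y_{ab}$, and $R(F)$ is its value on~\eqref{jets}. Take $R$ of least total degree in the $Y_{ab}$. Then the series $(\partial R/\partial Y_{ab})(F)$ are not all zero. Let $r$ be the least of their orders in $t$, and let $c_{ab}\in L$ be their coefficients of $t^r$.

For $k>r$, expand $R(F)$ around the truncation $F_{<k}=\sum_{i<k}F_it^i$. The terms which are non-linear in $F-F_{<k}$ have order at least $2k>r+k$. So the coefficient of $t^{r+k}$ gives
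\begin{gather}\label{rec}
\sum_{a,b}c_{ab}\,k^b\,\partial^aF_k=-\big(\text{coefficient of $t^{r+k}$ in }R(F_{<k})\big).
\end{gather}
Let $a_0$ be the largest $a$ for which some $c_{ab}$ is non-zero, and put $p_k=\sum_bc_{a_0b}k^b$. Choose $k_0\ge r$ such that $p_k\ne0$ for all $k>k_0$. The polar divisors of the $p_k$ are bounded by one fixed divisor. So the divisors of zeros of these $p_k$ have degree at most a constant $d_0$.

Now choose a good place $\pp$ of degree greater than $d_0$, at which the coefficients of $R$, the $c_{ab}$ and $F_3,\dots,F_{k_0}$ are all regular. By Proposition~\ref{Ppole} there is a least $k$ such that $F_k$ has a pole at $\pp$, and $k>k_0$. By (b), the derivation $\partial$ preserves regularity at $\pp$ and raises the order of a pole by exactly one. The right-hand side of~\eqref{rec} is therefore regular at $\pp$. But $p_k$ does not vanish at $\pp$, since $\deg\pp>d_0$. So $p_k\partial^{a_0}F_k$ has a pole of higher order than every other term on the left. This contradiction proves the independence of~\eqref{jets}.

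An algebraic differential equation in $t$ with complex coefficients is a $\C$-linear relation between monomials in $t$ and the $\theta^bF$. These monomials lie in $L[[t]]$, so such a relation would give one over $L$. Together with Theorem~\ref{Tell}, this yields the classification.

\begin{Theorem}\label{Tmain}
Let $U'$ be a complex rational function with $U'(0)=0$, and let $m=U''(0)$ be a transcendental number outside $[-2,2]$. The planar free energy $F(t)$ of the infinite chain is differentially algebraic if and only if
\begin{gather*}
U'(y)=\frac{my-\beta y^2}{1+\beta y+\alpha y^2}\qquad\text{for some }\alpha,\beta\in\C .
\end{gather*}
\end{Theorem}

A polynomial of degree at least $2$ is never of this form. For a fixed polynomial $W$ we can also take $L_0=\Q(g_3,g_4,\dots)$ and $L=L_0(q)$, with $q$ transcendental over $L_0$. Then $\partial$ is the usual derivative with respect to $q$. A relation with coefficients in $\C[q,t]$ descends to $L_0[q,t]$, as above. So the independence of~\eqref{jets} also gives the second part of the following statement.

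\begin{Corollary}
Let $W=\sum_{k\ge3}g_ky^k/k$ be any non-zero polynomial.
\begin{itemize}
\item[\rm(i)] For every transcendental $q$ with $0<|q|<1$, the series $F(t)$ satisfies no algebraic differential equation.
\item[\rm(ii)] As a series in the two variables $q$ and $t$, it satisfies no algebraic partial differential equation.
\end{itemize}
\end{Corollary}

\begin{Remark}
By Lindemann's theorem, part (i) covers the propagators $c\,e^{-\varepsilon|i-j|}$ for all algebraic $\varepsilon>0$. For $W=gy^k/k$, Euler's formula shows that $t^{-2}F$ depends only on $gt^{(k-2)/2}$. So the Corollary holds as well with $t=1$ and the coupling constant $g$ as the variable.
\end{Remark}

\section{A comparison with earlier solutions}

Matytsin and Zaugg~\cite{MZ} describe the density of eigenvalues $\rho$ by the functions $G_\pm=\frac12U'\pm i\pi\rho$, and obtain the equation $G_+(G_-(x))=x$. Since $G_++G_-=U'$, this says that the curve $y=G_\pm(x)$ is invariant under $T$. It corresponds to the curve $\xi\eta=(1-q^2)t$ of Theorem~\ref{TNF}. They also found small divisors at a dense set of lattice spacings, in the expansion of $\rho$ at the critical coupling. The poles of Proposition~\ref{Ppole} are of the same kind, but they occur in the coefficients of the free energy itself. This is what allows us to exclude differential equations, and to single out the potentials for which the poles disappear. The first cancellation is visible in~\eqref{F3}: for the potential~\eqref{McM} we have $g_3=\beta(1+q+q^2)/q$, which removes the poles at the primitive cube roots of unity.

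Bousquet-M\'elou and Elvey Price~\cite{BE2} count planar maps in which adjacent heights differ by at most one. They characterize the generating function by an equation $\mathcal M(\mathcal M(x))=x$, which is similar to that of~\cite{MZ}. They solve it in three special cases, and obtain a differentially algebraic series each time. Their weights do not depend on the degrees of the vertices. Theorems~\ref{Tell} and~\ref{Tmain} allow any degree weights with a rational generating function.

The transcendence of $m$ was needed to obtain infinitely many resonant places with residue fields of characteristic zero. For algebraic $m$, Theorems~\ref{TNF} and~\ref{Tell} still hold, but we have no proof that the McMillan potentials are the only solvable ones.

\begin{thebibliography}{99}
\small

\bibitem{AHH}
Ablowitz M.J., Halburd R., Herbst B., On the extension of the Painlev\'e property to difference equations, \emph{Nonlinearity} \textbf{13} (2000), 889--905.

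\bibitem{Bi}
Birkhoff G.D., Surface transformations and their dynamical applications, \emph{Acta Math.} \textbf{43} (1922), 1--119.

\bibitem{BE1}
Bousquet-M\'elou M., Elvey Price A., The generating function of planar Eulerian orientations, \emph{J.~Combin. Theory Ser.~A} \textbf{172} (2020), 105183, arXiv:1803.08265.

\bibitem{BE2}
Bousquet-M\'elou M., Elvey Price A., Refined enumeration of planar Eulerian orientations, arXiv:2503.15046.

\bibitem{BIPZ}
Br\'ezin E., Itzykson C., Parisi G., Zuber J.-B., Planar diagrams, \emph{Comm. Math. Phys.} \textbf{59} (1978), 35--51.

\bibitem{D}
Douglas M.R., Strings in less than one dimension and the generalized KdV hierarchies, \emph{Phys. Lett.~B} \textbf{238} (1990), 176--180.

\bibitem{DK}
Duistermaat J.J., van der Kallen W., Constant terms in powers of a Laurent polynomial, \emph{Indag. Math. (N.S.)} \textbf{9} (1998), 221--231.

\bibitem{EP}
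Eynard B., Prats Ferrer A., Topological expansion of the chain of matrices, \emph{J.~High Energy Phys.} \textbf{2009} (2009), no.~7, 096, arXiv:0805.1368.

\bibitem{GK}
Gross D.J., Klebanov I.R., One-dimensional string theory on a circle, \emph{Nuclear Phys.~B} \textbf{344} (1990), 475--498.

\bibitem{GE}
Guttmann A.J., Enting I.G., Solvability of some statistical mechanical systems, \emph{Phys. Rev. Lett.} \textbf{76} (1996), 344--347.

\bibitem{Hu}
Hurwitz A., Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique, \emph{Ann. Sci. \'Ecole Norm. Sup.~(3)} \textbf{6} (1889), 327--332.

\bibitem{IS}
Iantchenko A., Sj\"ostrand J., Birkhoff normal forms for Fourier integral operators.~II, \emph{Amer.~J. Math.} \textbf{124} (2002), 817--850.

\bibitem{LT}
Luo R., Tian J., Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field, arXiv:2611.08033.

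\bibitem{MZ}
Matytsin A., Zaugg P., Kosterlitz--Thouless phase transitions on discretized random surfaces, \emph{Nuclear Phys.~B} \textbf{497} (1997), 658--698, hep-th/9611170.

\bibitem{Mc}
McMillan E.M., A problem in the stability of periodic systems, in Topics in Modern Physics, Colorado Associated University Press, Boulder, 1971, 219--244.

\bibitem{Pa}
Parisi G., String theory on the one dimensional lattice, \emph{Phys. Lett.~B} \textbf{238} (1990), 213--216.

\bibitem{Po}
Poincar\'e H., Les m\'ethodes nouvelles de la m\'ecanique c\'eleste, Vol.~I, Gauthier-Villars, Paris, 1892.

\bibitem{R}
Rechnitzer A., Haruspicy~2: the anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J.~Combin. Theory Ser.~A} \textbf{113} (2006), 520--546, math/0406450.

\bibitem{Su}
Suris Yu.B., Integrable mappings of the standard type, \emph{Funct. Anal. Appl.} \textbf{23} (1989), 74--76.

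\bibitem{V}
Vey J., Sur le lemme de Morse, \emph{Invent. Math.} \textbf{40} (1977), 1--9.

\end{thebibliography}

\end{document}
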